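\documentclass[a4paper]{amsart}
\usepackage{amssymb,thmtools,thm-restate,hyperref}
\usepackage[hcentering,height=9in,width=6in]{geometry}

\declaretheorem[name=Theorem]{theorem}
\declaretheorem[name=Lemma,sibling=theorem]{lemma}
\declaretheorem[name=Definition,sibling=theorem,style=definition]{definition}
\declaretheorem[name=Example,sibling=theorem,style=definition]{example}
\declaretheorem[name=Fact,sibling=theorem,style=definition]{fact}

\newcommand{\TT}{\mathbb{T}}
\newcommand{\DD}{\mathbb{D}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\R}{\mathcal{R}}
\newcommand{\W}{\mathcal{W}}
\newcommand{\B}{\mathsf{B}}
\newcommand{\ket}[1]{|#1\rangle}
\DeclareMathOperator{\cl}{cl}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator*{\Lim}{Lim}

\title{Arithmetic and Topology of\\ Strong Non-Locality in Three Qubits}
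\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Three qubits form the smallest system on which finitely many local projective measurements can give a paradox of the GHZ kind.
Which of their states do so has been open since Abramsky et al.\ reduced the question to a four-parameter family of ``balanced'' states.
De Silva, Jana and Yin conjectured that only a one-parameter subfamily, the ``interpolant'' states, occurs.
We settle the question for that subfamily: the interpolant state with angle $\lambda$ admits a paradox if and only if $\tan(\pi/4-\lambda/2)$ is an algebraic unit.
We then determine the closure of the set of all balanced states that admit a paradox.
It is a four-dimensional region given by one explicit inequality.
These states have measure zero in the region, yet every non-constant path in its interior meets them.
In particular the conjecture is false, and the W state is a limit of states that admit paradoxes.
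\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

The argument of Greenberger, Horne and Zeilinger \cite{GHZ89} refutes local hidden variables without inequalities.
Every assignment of outcomes to the measurements contains a joint outcome that quantum mechanics rules out.
This property is called \emph{strong non-locality} \cite{AB11}.
It underlies perfect quantum strategies in non-local games, and it is a resource for measurement-based computation \cite{AnB09,Rau13}.
Two qubits never have it \cite{BMT05}, so three qubits are the first case to be understood.

Abramsky et al.\ \cite{ABC17} showed that a strongly non-local state of three qubits must be \emph{balanced}, which leaves three angles $\lambda_1,\lambda_2,\lambda_3$ and a phase $\Phi$.
They found infinitely many examples and posed the problem of completing the classification.
Their examples lie in the \emph{interpolant} family, where $\lambda_1=\lambda_2=0$.
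De Silva, Jana and Yin \cite{dSJY25} found further families of interpolant paradoxes, classified those meeting certain regularity conditions, and conjectured that every paradox uses an interpolant state.
Their sequel \cite{dSJY26} classifies the paradoxes that have a ``biconditional parity proof''.\footnote{We have seen only the abstract of \cite{dSJY26}, and claim no priority for the bare existence of a paradox with a non-interpolant state.}

These classifications concern paradoxes of a prescribed shape.
We ask instead which states admit a paradox of any shape and size.
For interpolant states we give the full answer, and it is arithmetic: $\tan(\pi/4-\lambda_3/2)$ must be an algebraic unit, and this suffices (\autoref{thm:unit}).
For general balanced states we give the answer up to closure (\autoref{thm:closure}).
For instance, if the $\lambda_j$ are positive with sum less than $\pi/2$, then the phases that admit a paradox are countable and dense in the circle.
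Our proofs that paradoxes exist do not bound the number of measurements.

\autoref{sec:circle} turns the problem into one about three subsets of a circle, governed by a single rule of inference.
\autoref{sec:arithmetic} builds hidden variables from valuations and classifies the interpolant states.
\autoref{sec:topology} builds hidden variables from arcs and shows that paradoxes are dense wherever arcs fail.
Proofs are collected in \autoref{sec:proofs}.

\section{Paradoxes on the Circle}\label{sec:circle}

We first recall the reduction of \cite{ABC17}.
We then put it in coordinates where the state enters only through three involutions of the circle and one constant.

\subsection{Balanced States}

All states are pure, and all measurements are projective.

\begin{definition}
A three-qubit state is \emph{strongly non-local} if there are finitely many measurements on each qubit with the following property.
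However we assign an outcome to each of them, some three measurements, one per qubit, receive a joint outcome of probability $0$.
The state together with such measurements is a \emph{paradox}.
\end{definition}

For $\lambda\in[0,\pi/2)$ put $v_\lambda=\cos\frac\lambda2\ket0+\sin\frac\lambda2\ket1$ and $w_\lambda=\sin\frac\lambda2\ket0+\cos\frac\lambda2\ket1$.
The \emph{balanced} states are the normalizations of
\[
\B(\vec\lambda,\Phi)=v_{\lambda_1}\otimes v_{\lambda_2}\otimes v_{\lambda_3}+e^{i\Phi}\,w_{\lambda_1}\otimes w_{\lambda_2}\otimes w_{\lambda_3},
\]
and the \emph{interpolant} states are $\B(\lambda)=\B((0,0,\lambda),0)$.
Thus $\B(0)$ is the GHZ state.

\begin{fact}[{\cite[Theorem 6]{ABC17}}]\label{fact:balanced}
Every strongly non-local three-qubit state is equivalent to a balanced state under local unitaries.
\end{fact}

A balanced state is a sum of two product vectors in only one way \cite{DVC00}.
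Hence the overlaps $\langle v_{\lambda_j}|w_{\lambda_j}\rangle=\sin\lambda_j$ are invariant under local unitaries.
In particular, a state with all $\lambda_j>0$ is not equivalent to an interpolant state, even after permuting the qubits.

\subsection{Assignments and Local Inference}

Write $\DD$ for the open unit disc and $\TT$ for the unit circle.
Given $(\vec\lambda,\Phi)$, put
\[
s_j=\sin\lambda_j,\qquad c=-e^{-i\Phi},\qquad \sigma_j(z)=\frac{s_j-z}{1-s_jz}.
\]
The map $\sigma_j$ is an involutive automorphism of $\DD$ with fixed point $t_j=\tan(\lambda_j/2)$.
On $\TT$ it preserves orientation and swaps the ends of each chord through $s_j$.
The ends $z,z'$ of such a chord are characterized by
\begin{equation}\label{eq:chord}
z+z'=s_j(1+zz').
\end{equation}
A chord stands for a measurement on qubit $j$, and its ends for the two outcomes.

\begin{definition}
An \emph{assignment} is a triple of sets $S_j\subseteq\TT$ such that $S_j$ contains exactly one point of each pair $\{z,\sigma_jz\}$.
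A triple $(z_1,z_2,z_3)$ is \emph{forbidden} if $z_1z_2z_3=c$.
The assignment is \emph{consistent} if $S_1\times S_2\times S_3$ contains no forbidden triple.
\end{definition}

The following restates the analysis of \cite[Section 5]{ABC17}.

\begin{restatable}{fact}{factCircle}\label{fact:circle}
$\B(\vec\lambda,\Phi)$ is strongly non-local iff it has no consistent assignment.
\end{restatable}

Within one context, two outcomes may force the third.
For $\{i,j,k\}=\{1,2,3\}$, every consistent assignment obeys the rule
\begin{equation}\label{eq:rule}
x\in S_i,\quad y\in S_j\quad\Longrightarrow\quad\sigma_k\bigl(c/(xy)\bigr)\in S_k .
\end{equation}
The conclusion can serve as a premise in any other context that contains its measurement.
Both of our main results come from studying how far information spreads in this way.

\section{Arithmetic of Paradoxes}\label{sec:arithmetic}

The sets $S_j$ need not be measurable, so they can be defined by algebraic means.
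This gives strong necessary conditions, and for interpolant states it gives the exact one.

\subsection{Hidden Variables from Valuations}

Given a non-archimedean valuation of $\CC$, we can assign to each measurement its smaller outcome.
Colourings by valuations go back to Monsky \cite{Mon70}, and related arithmetic colourings are known in the Kochen--Specker setting \cite{Mey99}.
Here they yield

\begin{restatable}{fact}{factIntegral}\label{fact:integral}
If $\B(\vec\lambda,\Phi)$ is strongly non-local, then $s_1s_2s_3e^{i\Phi}$ is integral over $\ZZ[s_1,s_2,s_3]$.
So for each $\vec\lambda\in(0,\pi/2)^3$ only countably many phases admit a paradox.
\end{restatable}

\subsection{Interpolant States and Algebraic Units}

For $\B(\lambda)$ we have $\sigma_1z=\sigma_2z=-z$.
Two applications of \eqref{eq:rule} then amount to a rotation, so the question becomes one about subgroups of $\TT$.
This is a group-theoretic form of the conditional parity equations of \cite{ABC17,dSJY25}.

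\begin{restatable}{lemma}{lemCoset}\label{lem:coset}
$\B(\lambda)$ has a consistent assignment iff there is a subgroup $H\subseteq\TT$ with $-1\notin H$ and a coset of $H$ that meets every pair $\{z,\sigma_3z\}$.
\end{restatable}

Recall that an \emph{algebraic unit} is an algebraic integer whose inverse is also one.

\begin{restatable}{theorem}{thmUnit}\label{thm:unit}
$\B(\lambda)$ is strongly non-local iff $\tau=\tan(\pi/4-\lambda/2)$ is an algebraic unit.
\end{restatable}

If $\tau$ is not a unit, a valuation supplies $H$.
If it is, then $\sigma_3$ comes from an automorphism of a lattice in a number field.
The coset would have to contain half of the lattice points, and we show that it cannot.
We use the method of averaging over prime multipliers due to Daboussi and K\'atai (see \cite{Kat86,BR22}).

\begin{example}
The GHZ state has $\tau=1$.
For $\sin\lambda=1/\sqrt5$ we get $\tau=(\sqrt5-1)/2$, so there is a paradox.
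If $\sin\lambda$ is rational and non-zero there is none, because $\tau^2=(1-\sin\lambda)/(1+\sin\lambda)$ is a rational number in $(0,1)$.
If $\lambda$ has transcendental sine there is none either.

The states of \cite{ABC17} have $\lambda=\pi/2-\pi/N$ with $N$ even.
For any integer $N\geqslant2$, this angle has $\tau=\tan(\pi/2N)$, which is a unit iff $N$ is not a power of an odd prime.
So $N=15$ admits a paradox, while $N=3,5,7,9$ admit none, however many measurements are used.
\end{example}

\section{Topology of Paradoxes}\label{sec:topology}

We now allow all balanced states.
The simplest assignments take each $S_j$ to be an arc, and we find exactly when one of these is consistent.
We then show that, up to closure, there is no other obstruction to a paradox.

\subsection{Hidden Variables from Arcs}

A \emph{half-arc} for qubit $j$ is an open arc of $\TT$ whose ends are swapped by $\sigma_j$.
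Define the continuous function
\[
m(\vec\lambda,\Phi)=\max\Bigl\{\,\sum_{j=1}^3\arcsin(\sin\lambda_j\cos\mu_j)\Bigm|\mu_1+\mu_2+\mu_3\equiv\Phi\pmod{2\pi}\Bigr\}.
\]
It is at most $\lambda_1+\lambda_2+\lambda_3$, with equality when $\Phi=0$.
The next fact extends to all phases an obstruction that \cite{ABC17} found for $\Phi=0$.

\begin{restatable}{fact}{factArcs}\label{fact:arcs}
There are half-arcs $I_j$ with $c\notin I_1I_2I_3$ iff $m(\vec\lambda,\Phi)\geqslant\pi/2$.
In that case $\B(\vec\lambda,\Phi)$ is not strongly non-local.
\end{restatable}

No measurable assignment does better than arcs.
To prove this we extend sets into the disc by harmonic measure.
For measurable $E\subseteq\TT$, let $\omega_E:\DD\to[0,1]$ be the Poisson integral of the indicator of $E$.
The following inequality is in the spirit of results on Minkowski sums of level sets of harmonic functions \cite{Bor84,LS07}.

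\begin{restatable}{lemma}{lemHarmonic}\label{lem:harmonic}
For closed $E,E'\subseteq\TT$ and $q,q'\in\DD$, we have $\omega_{EE'}(qq')\geqslant\min\{\omega_E(q),\omega_{E'}(q')\}$.
\end{restatable}

Call an assignment \emph{almost consistent} if its sets are measurable and there is no forbidden triple in which each $z_j\in S_j$ is a Lebesgue density point of $S_j$.

\begin{restatable}{lemma}{lemMeasurable}\label{lem:measurable}
If $\B(\vec\lambda,\Phi)$ has an almost consistent assignment, then $m(\vec\lambda,\Phi)\geqslant\pi/2$.
\end{restatable}

\subsection{Saturation and Rigidity of Local Inference}

From now on we work in the open region
\[
\R=\{\,(\vec\lambda,\Phi)\in(0,\pi/2)^3\times\RR/2\pi\ZZ\mid m(\vec\lambda,\Phi)<\pi/2\,\}.
\]
Call a triple of non-empty closed sets $A_j\subseteq\TT$ \emph{stable} if it obeys rule \eqref{eq:rule}.
In $\R$, deciding finitely many well-spread measurements already forces a dense set of outcomes:

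\begin{restatable}{lemma}{lemSaturation}\label{lem:saturation}
Each point of $\R$ has a neighbourhood $U\subseteq\R$ and an $\varepsilon>0$ with the following property.
For parameters in $U$, the only stable triple in which every $A_j\cup\sigma_jA_j$ is $\varepsilon$-dense in $\TT$ is $(\TT,\TT,\TT)$.
\end{restatable}

Density alone is not a paradox, since a forced outcome must land exactly on the opposite of another.
We obtain an exact collision by moving the state and the measurements.

\begin{definition}
Fix qubits $j_1,\dots,j_n$.
A \emph{hypothesis} is a point $(\theta,x_1,\dots,x_n)\in\R\times\TT^n$.
It is \emph{refuted} if no consistent assignment for the parameters $\theta$ has $x_r\in S_{j_r}$ for all $r$.
It is \emph{saturating} if the outcomes derivable from $x_1,\dots,x_n$ by \eqref{eq:rule} are dense in $\TT$ on each qubit.
\end{definition}

For $n=0$, being refuted means being strongly non-local.
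A \emph{continuum} will mean a compact connected metric space with more than one point.

\begin{restatable}{lemma}{lemRigidity}\label{lem:rigidity}
Every continuum of saturating hypotheses contains a refuted one.
\end{restatable}

The idea resembles the $\lambda$-lemma of \cite{MSS83}.
If no collision occurs, the dense sets of derived outcomes move by homeomorphisms of $\TT$.
These preserve both the forbidden triples and the involutions, which leaves them no room to move.

\subsection{Paradoxes on Every Path}

It remains to decide the measurements one at a time while keeping a continuum of unrefuted hypotheses.
Dimension theory allows this.

\begin{restatable}{lemma}{lemDimension}\label{lem:dimension}
Let $\Gamma$ be a finite-dimensional continuum, $J$ a closed arc, and $Z\subseteq\Gamma\times J$ a countable union of compact sets.
Then $Z$ or its complement contains a continuum.
\end{restatable}

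\begin{restatable}{theorem}{thmPaths}\label{thm:paths}
Every non-constant continuous path in $\R$ passes through the parameters of a strongly non-local state.
\end{restatable}

Together with Facts \ref{fact:integral} and \ref{fact:arcs}, this gives the classification up to closure.

\begin{restatable}{theorem}{thmClosure}\label{thm:closure}
In $[0,\pi/2)^3\times\RR/2\pi\ZZ$, the parameters of strongly non-local states form a null subset of $\{m<\pi/2\}$ whose closure is $\{m\leqslant\pi/2\}$.
For each $\vec\lambda\in(0,\pi/2)^3$, the phases that admit a paradox form a countable dense subset of $\{\,\Phi\mid m(\vec\lambda,\Phi)<\pi/2\,\}$.
\end{restatable}

So the conjecture of \cite{dSJY25} fails at every triple of positive angles with sum less than $\pi/2$.
The region also extends far from the GHZ state.

\begin{example}
Let $\lambda_1=\lambda_2=\lambda_3=\lambda\in(0,\pi/2)$ and $\Phi=\pi$, so that $c=1$.
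We claim that this point lies in $\R$.
Suppose that half-arcs satisfy $1\notin I_1I_2I_3$.
If $1\in\cl I_3$, then $I_1$ and $I_2^{-1}$ are disjoint half-arcs for the same involution.
They are then complementary, so their lengths add up to $2\pi$ and $I_1I_2I_3=\TT$.
Hence, by symmetry, no $\cl I_j$ contains $1$.
But then each $I_j$ is longer than $\pi$, and again $I_1I_2I_3=\TT$.

As $\lambda\to\pi/2$, these states converge to $(\ket{{-}{+}{+}}+\ket{{+}{-}{+}}+\ket{{+}{+}{-}})/\sqrt3$.
So the W state is a limit of strongly non-local states, although by \autoref{fact:balanced} it is not one itself.
\end{example}

\section{Conclusion}

We have classified the strongly non-local interpolant states by an arithmetic condition, and found the closure of the set of all strongly non-local balanced states.
Neither result assumes anything about the shape of the paradox.

One part of the classification remains open.
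For a given non-interpolant state with $m<\pi/2$ we have only the necessary condition of \autoref{fact:integral}.
In \autoref{thm:unit} valuations turned out to be the only obstruction, and it is natural to ask whether such a local-to-global principle holds for all balanced states.
It would also be useful to bound the number of measurements in \autoref{thm:unit} by the degree and height of $\tau$.

\appendix

\section{Proofs}\label{sec:proofs}

We use the standard fact that an element of a field is integral over a subring iff it lies in every valuation ring containing that subring.
Valuations are written multiplicatively.

\factCircle*
\begin{proof}[Proof of \autoref{fact:circle}]
By compactness, the state fails to be strongly non-local iff one can choose a vector from every orthonormal basis of every qubit so that all chosen triples have non-zero amplitude.

Fix a qubit and drop its index.
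The map $e\mapsto z(e)=\langle e|w\rangle/\langle e|v\rangle$ is a bijection from rays to $\CC\cup\{\infty\}$.
The number $|\langle e|v\rangle|^2-|\langle e|w\rangle|^2$ changes sign when $e$ is replaced by the other vector of its basis.
So either both vectors of a basis have $z\in\TT$, or one has $z\in\DD$.
The rays with $z\in\TT$ are those of $\ket0+\bar u\ket1$ with $u\in\TT$, and they have $z=(t+u)/(1+tu)$.
The orthogonal ray has $-u$ in place of $u$, and the two values of $z$ satisfy \eqref{eq:chord}.

If all $|z_j|\leqslant1$, the amplitude of a triple is a non-zero multiple of $1+e^{i\Phi}z_1z_2z_3$.
So a good choice of vectors restricts to a consistent assignment.
Conversely, a consistent assignment extends to a good choice by taking the vector with $z\in\DD$ from each remaining basis.
\end{proof}

\factIntegral*
\begin{proof}[Proof of \autoref{fact:integral}]
Suppose it is not integral.
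Then all $s_j\neq0$, and by complex conjugation $s_1s_2s_3c$ is not integral either.
So some valuation of $\CC$ has all $|s_j|\leqslant1$ and $|s_1s_2s_3c|>1$.
If both $|z|$ and $|z'|$ exceed $|s_j|^{-1}$, then $|s_jzz'|>\max\{|z|,|z'|,|s_j|\}$, and \eqref{eq:chord} fails.
Hence we can choose $S_j\subseteq\{|z|\leqslant|s_j|^{-1}\}$.
This assignment is consistent, because $|z_1z_2z_3|\leqslant|s_1s_2s_3|^{-1}<|c|$.
\end{proof}

\lemCoset*
\begin{proof}[Proof of \autoref{lem:coset}]
Take a consistent assignment, $x\in S_1$ and $z,z'\in S_3$.
Rule \eqref{eq:rule} gives $-c/(xz)\in S_2$, and then $xz/z'\in S_1$.
So $S_1$ is invariant under the group $H$ generated by the quotients $z/z'$.
It follows that $-1\notin H$, and $S_3$ lies in a coset of $H$.

Conversely, let $zH$ be such a coset and choose $S_3\subseteq zH$.
Let $S_1$ be a union of cosets of $H$ that contains exactly one of each pair $\pm xH$.
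Let $S_2$ be the complement of $c/(zS_1)$.
This is an assignment, and it is consistent because $S_1S_3\subseteq zS_1$.
\end{proof}

\thmUnit*
\begin{proof}[Proof of \autoref{thm:unit}]
Write $z\in\TT$ as $\alpha/\bar\alpha$ with $\alpha=a+ib$, and use the coordinate $x=b/a\in\RR\cup\{\infty\}$.
Multiplication becomes $(x+y)/(1-xy)$, and $z\mapsto-z$ becomes $x\mapsto-1/x$.
We have $(1-z)/(1+z)=-ix$ and $\tau^2=(1-s_3)/(1+s_3)$.
So by \eqref{eq:chord}, $\sigma_3$ becomes $x\mapsto-\tau^2/x$.

Suppose $\tau$ is not a unit.
Then some valuation of $\RR$ has $|\tau|\neq1$.
The set $H=\{|x|<1\}$ is a subgroup that omits $x=\infty$, i.e.\ $z=-1$.
If $|\tau|<1$, then $H$ meets every pair $\{x,-\tau^2/x\}$.
If $|\tau|>1$, then its coset $\{|x|>1\}\cup\{\infty\}$ does.
By \autoref{lem:coset} there is no paradox.

Now let $\tau$ be a unit, and suppose that a subgroup $H$ and a coset $g_0$ as in \autoref{lem:coset} exist.
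Put $K=\QQ(\tau)\subseteq\RR$, $n=[K:\QQ]$ and $L=K(i)$.
The order $\Lambda=\mathcal O_K+i\mathcal O_K$ is a lattice in $V=L\otimes\RR\cong\CC^n$, and we normalize Lebesgue measure to give it covolume $1$.
For non-zero $\beta\in\Lambda$ write $N\beta=[\Lambda:\beta\Lambda]$.
Define a homomorphism $\chi:L^\times\to\TT/H$ by $\chi(\alpha)=(\alpha/\bar\alpha)H$, and let $G$ be its countable image.
The map $D(a+ib)=b/\tau-i\tau a$ induces $\sigma_3$.
As $\tau$ is a unit, $D$ maps $\Lambda$ onto itself, so it extends to a volume-preserving linear map of $V$.
By assumption,
\begin{equation}\label{eq:cover}
\chi(\alpha)=g_0\quad\text{or}\quad\chi(D\alpha)=g_0\qquad\text{for all non-zero }\alpha\in\Lambda .
\end{equation}

\emph{Step 1: Densities.}
Let $\Lim$ be a Banach limit in $\log R$, so that it is invariant under $R\mapsto rR$ for $r>0$.
For $g\in G$, consider the positive functional
\[
f\mapsto\Lim_{R\to\infty}R^{-2n}\sum_{\alpha\in\Lambda\setminus0,\ \chi(\alpha)=g}f(\alpha/R)
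\]
on $C_c(V)$.
Any finite sum of these functionals is dominated by Lebesgue measure.
So they have densities $\varphi_g\geqslant0$ with $\sum_g\varphi_g\leqslant1$, and $\varphi_g(rv)=\varphi_g(v)$ for each $r>0$.
These and the following relations hold almost everywhere.

The terms with $\alpha\in\beta\Lambda$ contribute the density
\begin{equation}\label{eq:sublattice}
(N\beta)^{-1}\,\varphi_{g/\chi(\beta)}(v/\beta).
\end{equation}
Hence \eqref{eq:sublattice} is at most $\varphi_g(v)$, with equality for $\beta=i$.
Also, \eqref{eq:cover} gives $\varphi_{g_0}(v)+\varphi_{g_0}(Dv)\geqslant1$.

\emph{Step 2: $\varphi_{g_0}>1/2$ on a set of positive measure.}
Otherwise $\varphi_{g_0}=1/2$ almost everywhere.
The element $\chi(i)=(-1)H$ has order $2$, and $\chi(1+i)$ is a square root of it.
So $g_0$, $\chi(i)g_0$ and $\chi(1+i)g_0$ are distinct.
By \eqref{eq:sublattice}, the second has density $1/2$ and the third has positive density.
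This contradicts $\sum_g\varphi_g\leqslant1$.

\emph{Step 3: Averaging over primes.}
Let $\Pi\subseteq\Lambda$ be a finite set of elements whose norms are distinct rational primes, and put $Q=\sum_{p\in\Pi}1/Np$.
The events $\alpha\in p\Lambda$ are periodic and pairwise independent, with densities $1/Np$.
So the weight $Q^{-1}\#\{p\in\Pi\mid\alpha\in p\Lambda\}$ has mean $1$ and variance at most $1/Q$.
Its mean absolute deviation from $1$ is therefore at most $Q^{-1/2}$.
Inserting this weight in the sum of Step 1 gives
\begin{equation}\label{eq:average}
\Bigl|\varphi_g(v)-\frac1Q\sum_{p\in\Pi}\frac{\varphi_{g/\chi(p)}(v/p)}{Np}\Bigr|\leqslant Q^{-1/2}.
\end{equation}

We use Hecke's equidistribution theorem (\cite{Hec20}; \cite[Ch.~XV, \S5]{Lan94}) in the following form.
Let $\mathfrak f$ be a non-zero ideal of $\mathcal O_L$, and let $C$ be a non-empty open subset of $V^\times=(\CC^\times)^n$ that is invariant under positive scalars.
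Then the prime ideals with a generator in $C$ congruent to $1$ modulo $\mathfrak f$ have positive lower density.

Take $\mathfrak f\subseteq\Lambda$, so that these generators lie in $\Lambda$.
Prime ideals whose norm is not prime have density $0$, and at most $2n$ prime ideals share a given prime norm.
So every such $C$ contains sets $\Pi$ with $Q$ arbitrarily large.

\emph{Step 4: Connectedness.}
Let $\psi_g$ be the convolution of $\varphi_g$, on the group $V^\times$, with a fixed continuous probability density of compact support.
The $\psi_g$ are uniformly equicontinuous on this group.
They satisfy the following everywhere: $\sum_g\psi_g\leqslant1$, invariance under positive scalars, \eqref{eq:average}, and $\psi_{\chi(i)g}(iv)=\psi_g(v)$.
By Step 2 we can choose the density so that $\psi_{g_0}>1/2$ somewhere.

Put $M=\sup_g\psi_g$ and fix $u\in V^\times$.
Apply \eqref{eq:average} with $Q\to\infty$ and with $C$ shrinking to the ray through $u$.
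This gives $M(v)\leqslant M(v/u)$ for all $v$.
As $u$ is arbitrary, $M$ is a constant, and it exceeds $1/2$.
So the open sets $\{\psi_g>1/2\}$ cover $V^\times$, and they are pairwise disjoint.
Since $V^\times$ is connected, one of them is all of $V^\times$.
But $\psi_g(v)>1/2$ implies $\psi_{\chi(i)g}(iv)>1/2$, and $\chi(i)\neq1$.
This is a contradiction.
\end{proof}

\factArcs*
\begin{proof}[Proof of \autoref{fact:arcs}]
By \eqref{eq:chord}, the arc with centre $e^{i\mu_j}$ and half-width $w_j\in(0,\pi)$ is a half-arc iff $\cos w_j=s_j\cos\mu_j$.
That is, $w_j=\pi/2-\arcsin(s_j\cos\mu_j)$.
The product of three such arcs omits $c$ iff $\dist(\sum\mu_j,\pi-\Phi)\geqslant\sum w_j$, with distance taken modulo $2\pi$.
This is equivalent to
\[
\sum_j\arcsin(s_j\cos\mu_j)\geqslant\frac\pi2+\dist\Bigl(\sum_j\mu_j,-\Phi\Bigr).
\]
The left side is $1$-Lipschitz in $\mu_1$, so we may assume that the last distance is $0$.
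Replacing each $\mu_j$ by $-\mu_j$ gives the first claim.

For the second, add the initial endpoints to $I_1$ and $I_2$, and the final endpoint to $I_3$.
The result is an assignment, and the product of its three sets is still $I_1I_2I_3$.
\end{proof}

\lemHarmonic*
\begin{proof}[Proof of \autoref{lem:harmonic}]
The claim is trivial if either set is empty or all of $\TT$.
Any other closed set is a decreasing limit of finite unions of non-degenerate closed arcs, and products of compact sets commute with such limits.
So let $E$ and $E'$ be such unions, both different from $\TT$.

Let $F$ and $F'$ be holomorphic with real parts $\omega_E$ and $\omega_{E'}$.
They are proper maps from $\DD$ onto the strip $\Sigma=\{0<\re\zeta<1\}$, since their imaginary parts tend to $\pm\infty$ at the endpoints of the arcs.
Assume $\omega_E(q)\leqslant\omega_{E'}(q')$.
Choose $\kappa\in(0,1]$ and $b\in\RR$ so that $\ell(\zeta)=1-\kappa(1-\zeta)+ib$ sends $F(q)$ to $F'(q')$.
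Then $\ell(\Sigma)\subseteq\Sigma$, and $\ell$ preserves the line $\re\zeta=1$.
Put
\[
g(\zeta)=\min\{\,\omega_{EE'}(xy)\mid F(x)=\zeta,\ F'(y)=\ell(\zeta)\,\}.
\]
This function is bounded and continuous.
Off a discrete set it is locally a minimum of finitely many harmonic functions, so it is superharmonic on $\Sigma$.

As $\zeta$ tends to a finite point of the line $\re\zeta=1$, the points $x$ and $y$ accumulate only at interior points of $E$ and $E'$.
Hence $xy$ accumulates only at interior points of $EE'$, and $g\to1$.
Also $g\geqslant0$.
The minimum principle for bounded functions on a strip gives $g(\zeta)\geqslant\re\zeta$.
Now take $\zeta=F(q)$.
\end{proof}

\lemMeasurable*
\begin{proof}[Proof of \autoref{lem:measurable}]
Write $\omega_j=\omega_{S_j}$, so that $\omega_j\circ\sigma_j=1-\omega_j$.
Since $\sigma_j$ preserves null sets, $S_j$ is neither null nor conull.
Put $q^*=c\bar q$ and $\omega_k^*(q)=\omega_k(q^*)$, which is the harmonic measure of $S_k^*$.
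A triple is forbidden iff $z_iz_j=z_k^*$.
Let $F_j$ be holomorphic with real part $\omega_j$.
Throughout, $\{i,j,k\}=\{1,2,3\}$.

\emph{Step 1: If $a$ is in the essential support of $S_j$, then}
\begin{equation}\label{eq:two}
\omega_i(x)+\omega_k^*(ax)<1\qquad\text{for all }x\in\DD .
\end{equation}
The set $aS_i\cap S_k^*$ is null when $a\in S_j$ is a density point.
Its measure is continuous in $a$, so it is null on the whole essential support.
Suppose $aS_i\cup S_k^*$ were conull.
Then $a'S_i=aS_i$ up to null sets for almost all $a'\in S_j$.
So $S_i$ would be invariant, up to null sets, under a set of rotations of positive measure, and hence under all rotations.
This is impossible, and \eqref{eq:two} follows.

\emph{Step 2: If $x,y\in\DD$ and $\omega_i(x)=\omega_j(y)=1/2$, then $\omega_k^*(xy)<1/2$.}
Put $u=1-\omega_k^*$.
Let $E\subseteq S_i$ and $E'\subseteq S_j$ be compact sets of density points.
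Then $EE'\cap S_k^*$ is null.
Applying \autoref{lem:harmonic} and exhausting $S_i$ and $S_j$ in measure, we get
\begin{equation}\label{eq:three}
u(xy)\geqslant\min\{\omega_i(x),\omega_j(y)\}\qquad\text{for all }x,y\in\DD .
\end{equation}
Suppose that $u(x_0y_0)=\omega_i(x_0)=\omega_j(y_0)$ for some $x_0,y_0$.
Add an imaginary constant to $F_j$ so that $F_i(x_0)=F_j(y_0)$.
Take a local holomorphic branch $(x(t),y(t))$ of the curve $F_i(x)=F_j(y)$ through this point.
On it, $u(xy)-\omega_i(x)$ is harmonic, non-negative and zero at one point, so it vanishes identically.

Let $F$ be holomorphic with real part $u$.
Put $P_i=xF_i'(x)$, $P_j=yF_j'(y)$ and $P=xyF'(xy)$, where primes now denote derivatives.
Restrict to a disc in the branch on which $P_i$ and $P_j$ do not vanish.
At each of its points, differentiating \eqref{eq:three} in the variables $\log x$ and $\log y$ gives
\[
\re\Bigl(\frac P{P_i}\xi+\frac P{P_j}\eta\Bigr)\geqslant\min\{\re\xi,\re\eta\}\qquad\text{for all }\xi,\eta\in\CC .
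\]
So $P/P_i$ and $P/P_j$ are non-negative reals with sum $1$.
In particular $P\neq0$, and the holomorphic function $P_i/P_j$ is positive, hence a constant $\nu>0$.

On the branch we have $P_i\,d\log x=P_j\,d\log y$, so $\log y=\nu\log x+b$ for a constant $b$.
Thus $u(e^{(1+\nu)w+b})=\omega_i(e^w)$ for $w$ in an open set.
Both sides are harmonic on a left half-plane containing that set, so they agree there.
Letting $\re w\to-\infty$ gives $u(0)=\omega_i(0)$.
This contradicts \eqref{eq:two} at $x=0$.

\emph{Step 3: Crosscuts.}
Normalize $F_j(t_j)=1/2$, so that $F_j\circ\sigma_j=1-F_j$.
Take a maximal path from $t_j$ along which $\re F_j=1/2$ and $\im F_j$ strictly increases.
Such a path can be continued through critical points, so it leaves every compact subset of $\DD$.

Koebe's lemma (see \cite[\S9.1]{Pom75}) says that, if a non-constant bounded holomorphic function on $\DD$ has a limit along a path tending to the boundary, then the path converges to a point.
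We apply it to $F_j$ followed by a conformal map of the strip onto $\DD$.
Thus our path converges to some $a_j\in\TT$.
Together with its image under $\sigma_j$, it forms a simple crosscut $\gamma_j\subseteq\DD$ from $a_j$ to $\sigma_ja_j$ on which $\omega_j=1/2$.
Both ends lie in the essential support of $S_j$, since $\omega_j$ tends to $0$ at other points of $\TT$.

\emph{Step 4: Half-arcs.}
Consider the products $xy$ with $x\in\cl\gamma_i$ and $y\in\cl\gamma_j$, not both endpoints.
They form a connected subset of $\DD$.
By Steps 1 and 2, $\omega_k^*<1/2$ on this set, so it misses $\gamma_k^*$.
Let $R_k$ be the component of $\DD\setminus\gamma_k$ such that $R_k^*$ also misses it.
Let $I_k$ be the half-arc bordering $R_k$.

Let $a$ be an end of $\gamma_3$.
Then $a\gamma_2$ misses $R_1^*$, which is the same as saying that $\gamma_2^*$ misses $aR_1$.
So $aR_1$ lies in one component of $\DD\setminus\gamma_2^*$.
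This component is not $R_2^*$, because $a\gamma_1\subseteq\cl(aR_1)$ lies in the other one.
Hence the open arcs $aI_1$ and $I_2^*$ are disjoint, i.e.\ $c\notin aI_1I_2$.
In the same way, $c\notin aI_2I_3$ for each end $a$ of $\gamma_1$.

Write $I_j$ as an interval $(l_j,r_j)$ of angles.
We have shown that the intervals
\[
(l_1+l_2+l_3,\ r_1+r_2+l_3)\qquad\text{and}\qquad(r_1+l_2+l_3,\ r_1+r_2+r_3)
\]
contain no argument of $c$.
They overlap, so $c\notin I_1I_2I_3$.
Now apply \autoref{fact:arcs}.
\end{proof}

\lemSaturation*
\begin{proof}[Proof of \autoref{lem:saturation}]
\emph{Step 1: In $\R$, a stable triple with $A_j\cup\sigma_jA_j=\TT$ for all $j$ is $(\TT,\TT,\TT)$.}
If one $A_j$ is $\TT$, then so are the others.
So suppose that all the open sets $O_j=\TT\setminus\sigma_jA_j\subseteq A_j$ are non-empty.
Stability says that $c\notin O_iA_jA_k$.

Let $S_1$ be the set of points reached from $\cl O_1$ by moving counterclockwise within $A_1$, possibly by zero distance.
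Let $S_2$ be the set of points reached from $\cl O_2$ by moving clockwise within $A_2$.
Put $S_3=A_3$.
Each of these sets is a union of a closed set and non-degenerate arcs, so it is measurable.

We claim that $S_1\cup\sigma_1S_1=\TT$.
Given $x$, move clockwise to the first point $x_0$ of $\cl O_1\cup\sigma_1\cl O_1$.
If $x_0\neq x$, the closed arc traversed lies in $A_1\cap\sigma_1A_1$.
So $x\in S_1$ if $x_0\in\cl O_1$, and $\sigma_1x\in S_1$ otherwise.
Likewise $S_2\cup\sigma_2S_2=\TT$.

Suppose $(x,y,z)\in S_1\times S_2\times S_3$ is a forbidden triple of density points.
Turn $x$ clockwise and $y$ counterclockwise at equal speed, until $x$ reaches $\cl O_1$ or $y$ reaches $\cl O_2$.
The resulting $x'\in A_1$ and $y'\in A_2$ still have $x'y'z=c$.
Say $x'\in\cl O_1$; the other case is symmetric.
Either $y'=y$, or $y'$ lies on a non-degenerate arc in $A_2$.
So $A_2$ has lower density at least $1/2$ at $y'$, while $A_3$ has density $1$ at $z$.
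Hence $A_2A_3$ contains a neighbourhood of $y'z$.
This contradicts $c\notin O_1A_2A_3$.

Now remove from $S_j$ those points of $S_j\cap\sigma_jS_j$ that lie in a fixed half-arc or at its initial end.
The result is an almost consistent assignment, contrary to \autoref{lem:measurable}.

\emph{Step 2: Passing to a neighbourhood.}
Suppose the lemma fails at $\theta\in\R$.
Then there are parameters $\theta_n\to\theta$ and stable triples $(A_j^n)_j\neq(\TT,\TT,\TT)$ for them, with each $A_j^n\cup\sigma_jA_j^n$ being $1/n$-dense.
Pass to a subsequence that converges in the Hausdorff metric.
The limit is stable for $\theta$, so it is $(\TT,\TT,\TT)$ by Step 1.
Thus the longest gap (complementary arc) of each $A_j^n$ has length tending to $0$.

Since $s_j>0$, we have $|\sigma_j'|>1$ on the arc $\re z>s_j$.
So there is an arc $Y$ around $1$ on which all three involutions expand, for all large $n$.
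Fix a large $n$ and drop it from the notation.
If some product $A_iA_j$ is $\TT$, then $A_k=\TT$, which we have excluded.
So let $I$ be a longest gap among the three products, say a gap of $A_1A_2$.
As $I$ and all gaps of $A_2$ are short, some $y\in A_2$ has $I/y\subseteq Y$.
The arc $I/y$ misses $A_1$.
By stability, $c/\sigma_1(I/y)$ misses $A_2A_3$.
But this arc is longer than $I$, a contradiction.
\end{proof}

\lemRigidity*
\begin{proof}[Proof of \autoref{lem:rigidity}]
Let $\Gamma$ be such a continuum, and suppose that none of its points is refuted.
Each derivation by \eqref{eq:rule} of an outcome on qubit $j$ defines a continuous function $\Gamma\to\TT$.
Let $\W_j$ be the set of these functions, including the relevant coordinates $x_r$, and put $\W_j'=\{\sigma_jw\mid w\in\W_j\}$.
At each point of $\Gamma$, both families take dense sets of values.
No member of $\W_j$ ever equals a member of $\W_j'$, since that would refute the hypothesis.

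Take finitely many members of $\W_j\cup\W_j'$ with distinct values at some $\gamma\in\Gamma$.
By density, we can add more so that the two families alternate around the circle at $\gamma$.
The counterclockwise angle from each member to the next is then a continuous function $\Gamma\to(0,2\pi)$.
The sum of these angles is always a multiple of $2\pi$, so by connectedness it is always $2\pi$.
Hence the members stay distinct and keep their cyclic order throughout $\Gamma$.

Fix $\gamma_0,\gamma_1\in\Gamma$, and mark their data with superscripts $0$ and $1$.
By the last paragraph, applied at both points, $f(\gamma_0)\mapsto f(\gamma_1)$ for $f\in\W_j\cup\W_j'$ is a well-defined bijection of dense sets that preserves cyclic order.
It extends to an orientation-preserving homeomorphism $h_j$ of $\TT$.
For $w\in\W_1$ and $w'\in\W_2$ we have $c/(ww')\in\W_3'$.
By continuity, therefore,
\[
h_j\circ\sigma_j^0=\sigma_j^1\circ h_j,\qquad h_3\bigl(c^0/(xy)\bigr)=c^1/\bigl(h_1(x)h_2(y)\bigr)\quad\text{for all }x,y\in\TT .
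\]
The second identity shows that $h_1(x)h_2(y)$ depends only on $xy$.
So $h_1/h_1(1)=h_2/h_2(1)$ is a continuous automorphism of $\TT$.
It preserves orientation, so it is the identity.
Hence each $h_j$ is a rotation $z\mapsto b_jz$, and $b_1b_2b_3c^0=c^1$.

The first identity now extends to $\DD$, and at $z=0$ it reads $b_js_j^0=s_j^1$.
Both $s_j^0$ and $s_j^1$ are positive, so $b_j=1$.
Thus $\gamma_0$ and $\gamma_1$ have the same parameters and the same coordinates $x_r$.
So $\Gamma$ is a single point, a contradiction.
\end{proof}

\lemDimension*
\begin{proof}[Proof of \autoref{lem:dimension}]
We use the following facts about separable metric spaces; see \cite[Chs.~II--III]{HW41} for the first three.
\begin{enumerate}
\item[(a)] A compact space containing no continuum has dimension at most $0$.
\item[(b)] A countable union of closed sets of dimension at most $0$ has dimension at most $0$.
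\item[(c)] If a subset has dimension at most $0$, then every point of the space has arbitrarily small neighbourhoods whose boundaries miss that subset.
\item[(d)] $\dim(\Gamma\times J)=\dim\Gamma+1$ for compact $\Gamma$ of finite dimension \cite{Hur35}.
\end{enumerate}
Suppose neither set contains a continuum.
By (a) and (b), $\dim Z\leqslant0$.
The boundaries given by (c) are compact subsets of the complement of $Z$, so they have dimension at most $0$ by (a).
Hence $\dim(\Gamma\times J)\leqslant1$.
But $\dim\Gamma\geqslant1$, so this contradicts (d).
\end{proof}

\thmPaths*
\begin{proof}[Proof of \autoref{thm:paths}]
We first check that the refuted hypotheses form a countable union of closed subsets of $\R\times\TT^n$.
By compactness, a hypothesis is refuted iff finitely many pairs $\{y,\sigma_jy\}$ already refute it.
Record the number of pairs on each qubit, which of their members equal the $x_r$, and which triples of members are forbidden.
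There are countably many such records for which every choice of members omits some $x_r$ or contains a recorded triple.
For each one, the recorded equations define a closed set of tuples (hypothesis, points $y$).
The points $y$ range over a compact space, so its projection to the hypotheses is closed.
The union of these projections is the set of refuted hypotheses.

Now suppose that a non-constant path in $\R$ meets no strongly non-local state.
Choose a time near which the path is not constant, and take $U$ and $\varepsilon$ from \autoref{lem:saturation} for the corresponding point.
A short subpath has as its image a continuum $\Gamma_0\subseteq U$ of unrefuted hypotheses with $n=0$.

For each qubit, cover $\TT$ by finitely many closed arcs of length less than $\varepsilon/2$.
List all these arcs as $J_1,\dots,J_N$, with $J_r$ belonging to qubit $j_r$.
We construct continua $\Gamma_n\subseteq U\times\TT^n$ of unrefuted hypotheses in which $x_r\in J_r\cup\sigma_{j_r}J_r$ for all $r\leqslant n$.

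Given $\Gamma_{n-1}$, let $Z\subseteq\Gamma_{n-1}\times J_n$ be the set of $(\gamma,x)$ that are refuted.
It is a countable union of compact sets, so \autoref{lem:dimension} applies.
If the complement of $Z$ contains a continuum, take that as $\Gamma_n$.
Otherwise $Z$ contains a continuum, and we let $\Gamma_n$ be its image under the continuous injection $(\gamma,x)\mapsto(\gamma,\sigma_{j_n}x)$.
These hypotheses are unrefuted.
Indeed, some consistent assignment extends $\gamma$, and as it omits $x$ it must contain $\sigma_{j_n}x$.

At any point of $\Gamma_N$, the closures $A_j$ of the sets of derivable outcomes form a stable triple in which each $A_j\cup\sigma_jA_j$ is $\varepsilon$-dense.
By \autoref{lem:saturation}, every point of $\Gamma_N$ is saturating.
This contradicts \autoref{lem:rigidity}.
\end{proof}

\thmClosure*
\begin{proof}[Proof of \autoref{thm:closure}]
Strongly non-local states have $m<\pi/2$ by \autoref{fact:arcs}.
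Countability for fixed $\vec\lambda$ is \autoref{fact:integral}, and Fubini's theorem then gives nullity.
Density for fixed $\vec\lambda$ is \autoref{thm:paths}, applied to short paths in $\Phi$.
Hence the closure contains $\R$, and so it contains the open set $\{m<\pi/2\}$.

It remains to approach a point with $m=\pi/2$ from this set.
Replace each $s_j$ by $rs_j$, where $0<r\leqslant1$.
Fix $\mu_j$ with sum $\Phi$, and put $a_j=\arcsin(rs_j\cos\mu_j)$ and $f(r)=a_1+a_2+a_3$.
Then $rf'(r)=\sum_j\tan a_j$.

Suppose $f(r)\geqslant\pi/2$.
As $|a_j|<\pi/2$, at most one $a_j$ is non-positive, and if there is one, each of the others exceeds its absolute value.
So $f'(r)>0$.
Hence $f(r)\geqslant\pi/2$ for some $r<1$ would force $f(1)>\pi/2$, which is false.
Therefore $m<\pi/2$ for every $r<1$.
\end{proof}

\end{document}
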